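\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\epsilon=\varepsilon
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}

\title{The Traveling Tournament Problem:\\ A $(1.3+\epsilon)$-Approximation Based on Path Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Traveling Tournament Problem TTP-$k$, an even number of teams located in a metric space play a double round-robin in which no team has more than $k$ home games or $k$ away games in a row. The goal is to minimize the total travel distance. We give a deterministic $(1.3+\epsilon)$-approximation algorithm for TTP-3, improving the ratio $1.598+\epsilon$ of Zhao, Xiao and Xu. The algorithm cuts a minimum weight cycle packing into short paths, rejoins them by a bipartite matching, and lets the teams travel along the resulting paths. The analysis rests on a new lower bound that combines the optimal itineraries of different teams. We also improve the best known ratio for TTP-4 from $1.625+\epsilon$ to $1.475+\epsilon$. For every constant $k\geq5$, we improve the ratio from $\frac{5k^2-4k+3}{2k(k+1)}+\epsilon$ to at most $\frac52-\frac{\sqrt{2k-2}}{k}-\frac1{k+1}+\epsilon$.
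\end{abstract}

\section{Introduction}
The traveling tournament problem, due to Easton, Nemhauser and Trick~\cite{ENT}, is a standard benchmark in sports scheduling; see~\cite{survey} for a recent survey. There are $n$ teams, where $n$ is even, and each has a home venue. A \emph{double round-robin} lasts $2(n-1)$ days. Every team plays once a day and visits every other team exactly once. For an integer $k$, the problem TTP-$k$ asks for a double round-robin of minimum total travel distance under the following rules.
\begin{itemize}
\item \emph{No-repeat}: The two games of a pair of teams are not on adjacent days.
\item \emph{Direct-traveling}: Each team starts and ends at home, and goes straight from the venue of one game to the venue of the next.
\item \emph{Bounded-by-$k$}: No team plays more than $k$ home games in a row or more than $k$ away games in a row.
\end{itemize}
As usual, distances are nonnegative and symmetric, and they satisfy the triangle inequality.

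\subsection{Related Work}
TTP-$k$ is APX-hard for each fixed $k\geq3$~\cite{ZXapx}. The most studied case is $k=3$. Miyashiro \emph{et al.}~\cite{MMI} obtained the ratio $2+\epsilon$ for it, and Yamaguchi \emph{et al.}~\cite{YIMM} obtained $5/3+\epsilon$. The best ratio known to us is $139/87+\epsilon<1.598+\epsilon$, due to Zhao, Xiao and Xu~\cite{ZXX}. They also showed that $4/3+\epsilon$ is achievable if an optimal packing of triangles or of three-vertex paths is supplied. For TTP-4 they obtained $1.7+\epsilon$, which Zhao and Xiao~\cite{ZX4} later lowered to $1.625+\epsilon$. For constant $k\geq5$, the best ratio known to us is $\frac{5k^2-4k+3}{2k(k+1)}+\epsilon$, again from~\cite{ZXX}. When the teams lie on a line, there is an approximation scheme~\cite{ZXline}.

Schedules whose road trips follow a packing of three-vertex paths were used by Goerigk \emph{et al.}~\cite{GHKW} to solve benchmark instances. Closest to our approach is the $(3/2+\epsilon)$-approximation of Zhao and Xiao~\cite{ZXbip} for the bipartite variant of TTP-3, which derives such a packing from a minimum weight cycle packing. The same authors~\cite{ZXvrp} obtained the ratio $3/2$ for unit-demand vehicle routing with capacity $3$ or $4$, and $5/2-\Theta(1/\sqrt k)$ with capacity $k$. Vehicle routing is the problem faced by a single team, and our single-team bounds are adapted from their work.

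\subsection{Our Contributions}
Our main result is a deterministic $(13/10+\epsilon)$-approximation algorithm for TTP-3 (Theorem~\ref{thm:3}). This ratio is smaller than even the conditional ratio $4/3+\epsilon$ of~\cite{ZXX}. We also improve the ratio for every other constant $k\geq4$ (Theorems~\ref{thm:4} and~\ref{thm:k}). Table~\ref{tab:ratios} lists some values.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$k$ & 3 & 4 & 5 & 6 & 7 & 10\\
\hline
Previous~\cite{ZXX,ZX4} & 1.598 & 1.625 & 1.800 & 1.893 & 1.965 & 2.105\\
This paper & 1.300 & 1.475 & 1.734 & 1.816 & 1.875 & 1.985
\end{tabular}
\caption{Approximation ratios for TTP-$k$, rounded up and with $\epsilon$ omitted}
\label{tab:ratios}
\end{table}

There are three ingredients. The first is a pair of lower bounds that use the itineraries of all teams together. They exploit the fact that every team is both a traveler and a destination, which has no counterpart in vehicle routing. The second is a short construction that turns any packing of paths with at most $k$ vertices into a schedule, for all large even $n$. The third is a rounding procedure for $k=3$. It cuts all cycles of a cycle packing at the same rate, including the triangles, so that every vertex has the same chance of needing a new neighbor. The cost of rejoining the pieces is then governed by a transportation problem, whose value is controlled by one of the new lower bounds.

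\subsection{Paper Organization}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:con} constructs the schedule. Section~\ref{sec:ratio} computes path packings and derives the ratios for $k=3$, $k=4$ and $k\geq5$ in turn. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}
Throughout, $k\geq3$ and $\epsilon>0$ are constants, and $O(\cdot)$ may hide a dependence on $k$. We assume that $n$ is large in terms of $k$ and $\epsilon$, since instances of bounded size can be solved by enumeration.

Let $G$ be the complete graph on the set $V$ of teams, weighted by the distance $w$, with $w(x,x)=0$. The weight of a subgraph is the sum of its edge weights. Let $\OPT$ be the optimal value of TTP-$k$. Put $\deg_G(x)=\sum_{v\in V}w(v,x)$ and $\Delta_G=\sum_{x\in V}\deg_G(x)$.

Following~\cite{ZXX}, we set aside a few teams of small degree. Let $Z$ consist of the $|Z|$ teams with the smallest $\deg_G$, where $10\leq|Z|<10+2k$ is chosen so that $2k$ divides $n-|Z|$. Note that $|Z|$ is even. Put $S=V\setminus Z$, $s=|S|$ and $H=G[S]$. We have
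\begin{equation}\label{eq:G}
w(x,y)\leq\frac{\deg_G(x)+\deg_G(y)}{n},\qquad
\sum_{x\in Z}\deg_G(x)\leq\frac{|Z|}{n}\Delta_G,\qquad
\Delta_G\leq\frac k2\OPT.
\end{equation}
The first inequality is an average of triangle inequalities. The last holds because a road trip of length $L$ visits at most $k$ venues, each within distance $L/2$ of the traveler's home.

For $x\in S$, define
\[
\deg_H(x)=\sum_{v\in S}w(v,x),\qquad r(x)=\frac{\deg_H(x)}{s},\qquad D=\sum_{x\in S}r(x).
\]
Averaging triangle inequalities over $S$ gives
\begin{equation}\label{eq:r}
|r(x)-r(y)|\leq w(x,y)\leq r(x)+r(y).
\end{equation}

A \emph{$t$-path} is a simple path with $t$ vertices. A \emph{path packing} is a set of vertex-disjoint paths in $H$ that cover $S$, each with at most $k$ vertices. A \emph{cycle packing} is a set of vertex-disjoint cycles in $H$ that cover $S$, each with at least three vertices. We write $C$ for the minimum weight of a cycle packing and $\MST(H)$ for the minimum weight of a spanning tree of $H$.

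For $v\in S$ and a path $P=(x_1,\dots,x_t)$, the \emph{trip of $v$ along $P$} is the closed walk $(v,x_1,\dots,x_t,v)$. We allow $v$ to lie on $P$. The length of this trip is
\[
L_v(P)=w(v,x_1)+w(P)+w(x_t,v).
\]
For a path packing $\PP$, let $L_v(\PP)=\sum_{P\in\PP}L_v(P)$. The \emph{cost} of $\PP$ is
\begin{equation}\label{eq:f}
f(\PP)=\frac1s\sum_{v\in S}L_v(\PP)=\sum_{P=(x_1,\dots,x_t)\in\PP}\bigl(r(x_1)+w(P)+r(x_t)\bigr).
\end{equation}

We use the following classical facts, all of which can be found in~\cite{Sch}. Optimal cycle packings, matchings and perfect matchings are computable in polynomial time. In addition:
\begin{itemize}
\item[(F1)] In a bipartite multigraph, a nonnegative edge vector with sum at most $1$ at each vertex is a convex combination of matchings.
\item[(F2)] (Edmonds~\cite{Edm}) In a multigraph, a nonnegative edge vector with sum $1$ at each vertex, and sum at least $1$ on the edges leaving each vertex set of odd size, is a convex combination of perfect matchings.
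\item[(F3)] (Edmonds and Johnson~\cite{EJ}) Let $T\subseteq S$ have even size, and let $z$ be a nonnegative edge vector of $H$ with sum at least $1$ on every cut. Then some edge set whose odd-degree vertices are exactly $T$ has weight at most $\sum_e z_ew(e)$. By shortcutting, so does some perfect matching on $T$.
\end{itemize}

\section{The Independent Lower Bounds}\label{sec:lb}
The independent lower bound lets each team choose its trips without regard to the others. We first normalize these trips. Call a path packing \emph{reduced} if any two of its paths have more than $k$ vertices in total.

\begin{lemma}\label{lem:reduced}
Any path packing can be made reduced in polynomial time without increasing $L_v$ for any $v\in S$. A reduced path packing contains no $1$-path.
\end{lemma}
\begin{proof}
Concatenate two paths as long as some pair has at most $k$ vertices in total. By the triangle inequality, no $L_v$ increases. If a reduced packing contained a $1$-path, all its other paths would be $k$-paths. This is impossible because $k$ divides $s$.
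\end{proof}

For each $v\in S$, fix a reduced path packing $\PP_v$ that minimizes $L_v$, and call it the \emph{optimal itinerary} of $v$. Let $\psi_v=L_v(\PP_v)$, and let $\psi=\frac1s\sum_{v\in S}\psi_v$ be the average. If we take the road trips of $v$ in an optimal schedule, skip the venues in $Z$, and add the $1$-path $(v)$, we obtain a path packing. Hence
\begin{equation}\label{eq:opt}
s\psi\leq\OPT.
\end{equation}

\subsection{Bounds on the Optimal Itinerary}
The three bounds in this subsection are proved for one team at a time and then averaged. They adapt arguments of Zhao and Xiao~\cite{ZXvrp,ZXbip}. We give full proofs, because in~\cite{ZXvrp} short trips are padded with dummy customers at the depot, whereas here the depot varies.

Write $d_v(P)=\sum_{x\in P}w(v,x)$, so that $\sum_{P\in\PP_v}d_v(P)=\deg_H(v)$. The average of $\deg_H(v)$ over $S$ is $D$. Every vertex of $P$ is within distance $L_v(P)/2$ of $v$. So a $t$-path with $t\geq2$ satisfies
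\begin{equation}\label{eq:d}
2d_v(P)\leq 2\bigl(L_v(P)-w(P)\bigr)+(t-2)L_v(P)=tL_v(P)-2w(P).
\end{equation}
In particular, $D\leq k\psi/2=O(\psi)$. We also use the following consequence of the triangle inequality. If the ends of some paths are paired up by new edges, called \emph{links}, then the paths and links together weigh at most the sum of $L_v(P)$ over these paths.

\begin{lemma}\label{lem:cycle}
For $k=3$, we have $C+2D\leq3\psi$.
\end{lemma}
\begin{proof}
Fix $v$. Close each $3$-path $P\in\PP_v$ into a triangle, which weighs at most $2w(P)$. By~\eqref{eq:d}, $2w(P)+2d_v(P)\leq3L_v(P)$. The number of $2$-paths is a multiple of three. If there are any, link them into one cycle and charge $L_v(P)$ to each of them. By~\eqref{eq:d}, a $2$-path satisfies $L_v(P)+2d_v(P)\leq3L_v(P)$. Thus $C+2\deg_H(v)\leq3\psi_v$, and we average over $v$.
\end{proof}

Let $M_1$ be a minimum weight perfect matching of $H$. Let $M_2$ have minimum weight among the perfect matchings that share no edge with $M_1$. Put $\beta=w(M_1)+w(M_2)$.

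\begin{lemma}\label{lem:two}
For $k=4$, we have $\beta\leq\psi$ and $\beta+2D\leq4\psi$.
\end{lemma}
\begin{proof}
Fix $v$. We build perfect matchings $K_1,K_2$ with $K_2\cap M_1=\emptyset$, so that $\beta\leq w(K_1)+w(K_2)$. Since $\PP_v$ is reduced and $4$ divides $s$, it has an even number of $3$-paths and at most one $2$-path. If it has a $2$-path, then it has at least two $3$-paths.

Close each $4$-path $P$ into a cycle, which weighs at most $\min\{2w(P),L_v(P)\}$. This cycle splits into two matchings, and each edge of one shares a vertex with each edge of the other. So one of the two has no edge in $M_1$. Put that one in $K_2$ and the other in $K_1$.

Group the $3$-paths in pairs $(a,b,c)$, $(a',b',c')$, directed so that $bc,b'c'\notin M_1$. If $aa'\in M_1$, then $ba,ca'\notin M_1$, and we reverse the first path. We may therefore assume that $bc,b'c',aa'\notin M_1$. Put these three edges in $K_2$, and put $ab,a'b',cc'$ in $K_1$.

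If there is a $2$-path $(x,y)$, take one such pair. If $xy\notin M_1$, add $xy$ to $K_2$ and replace $cc'$ in $K_1$ by $cx$ and $yc'$. If $xy\in M_1$, add $xy$ to $K_1$ and replace $aa'$ in $K_2$ by $ax$ and $ya'$, neither of which is in $M_1$.

On the paths with fewer than four vertices, we have used each path edge once and paired up the ends by links. Therefore
\[
\beta\leq\sum_{\text{$4$-paths }P\in\PP_v}\min\{2w(P),L_v(P)\}+\sum_{\text{other }P\in\PP_v}L_v(P).
\]
This gives $\beta\leq\psi_v$. Together with~\eqref{eq:d}, it also gives $\beta+2\deg_H(v)\leq4\psi_v$. Now average over $v$.
\end{proof}

Let $\ell$ be the least positive integer with $2\ell(\ell+1)\geq k-1$, and define
\begin{equation}\label{eq:sigma}
\sigma_k=\ell+\frac{k-1}{2\ell}.
\end{equation}
By the inequality of arithmetic and geometric means, $\sigma_k\geq\sqrt{2k-2}$.

\begin{lemma}\label{lem:tree}
For $k\geq3$, we have $2D+(k-1)\MST(H)\leq(2k-\sigma_k)\psi$.
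\end{lemma}
\begin{proof}
Consider the trip of $v$ along $P\in\PP_v$. Let $L$ be its length and $\eta$ the weight of its heaviest edge. The $i$-th vertex from either end of $P$ is within distance $i\eta$ of $v$. So for each integer $j$ with $0\leq j\leq k/2$,
\[
2d_v(P)\leq2j(j+1)\eta+(k-2j)L.
\]
We have $2\ell(\ell-1)<k-1\leq2\ell(\ell+1)$. Hence $\ell\leq k/2$, and $\theta=\frac{k-1-2\ell(\ell-1)}{4\ell}$ lies in $[0,1]$. Adding $\theta$ times the inequality for $j=\ell$ to $1-\theta$ times the one for $j=\ell-1$ gives $2d_v(P)\leq(k-1)\eta+(k+1-\sigma_k)L$. Equivalently,
\[
2d_v(P)+(k-1)(L-\eta)\leq(2k-\sigma_k)L.
\]
Deleting a heaviest edge from every trip of $v$ leaves a connected spanning subgraph of $H$. Thus the terms $L-\eta$ sum to at least $\MST(H)$. Sum over $P\in\PP_v$ and average over $v$.
\end{proof}

\subsection{Bounds from All Itineraries Together}
We now combine the itineraries of different teams. The first bound follows Wolsey's analysis of the Christofides--Serdyukov algorithm~\cite{Wol}. The gain is that a small set of teams is not only visited by all the others, but must also leave home many times.

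\begin{lemma}\label{lem:join}
For $k\geq3$, every set $T\subseteq S$ of even size has a perfect matching of weight at most $\bigl(\frac{k}{2k+2}+O(1/n)\bigr)\psi$.
\end{lemma}
\begin{proof}
The trips of all optimal itineraries form a multigraph of weight $s\psi$. Let $U\subseteq S$ have size $u$, where $1\leq u\leq s/2$. Each team outside $U$ crosses the cut of $U$ at least twice. Each team in $U$ has at least $(s-u)/k$ trips that leave $U$. So the number of edges in the cut is at least
\[
\frac2k(s-u)(k+u)=\frac2k\bigl((s-1)(k+1)+(u-1)(s-k-u-1)\bigr)\geq\frac{2(s-1)(k+1)}{k}.
\]
Divide the edge multiplicities by the right-hand side and apply (F3).
\end{proof}

The second bound is the key to TTP-3. Let $R$ be the optimal value of the following transportation problem, with one variable for each $(x,y)\in S\times S$:
\begin{equation}\label{eq:R}
\min\sum_{x,y\in S}a_{xy}w(x,y)\quad\text{s.t.}\quad
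\sum_{y\in S}a_{xy}=\sum_{y\in S}a_{yx}=1\ \ (x\in S),\qquad 0\leq a_{xy}\leq\frac2s.
\end{equation}
The constant matrix with entries $1/s$ shows that $R\leq D$. We modify this matrix by adding the edges on which teams leave and return home. These edges make the row sums unequal. We restore the row sums by subtracting edges that we then use to bound $C$.

\begin{lemma}\label{lem:key}
For $k=3$, we have $3C+5R\leq4D+3\psi+O(1/n)\psi$.
\end{lemma}
\begin{proof}
For some $j\geq0$, the itinerary $\PP_v$ has $3j$ paths with two vertices and $s/3-2j$ paths with three vertices. Concatenate $j$ disjoint pairs of $2$-paths. This leaves exactly $s/3$ paths, each with at least two vertices. Let $E_v$ be the set of their $2s/3$ ends, and let $p_v$ be their total weight. Put
\[
h_v=\sum_{x\in E_v}w(v,x),\qquad W_v=\sum_{x\in E_v}\sum_{y\in E_v}w(x,y).
\]
Let $p,h,W$ be the averages of $p_v,h_v,W_v$ over $v\in S$. Concatenation does not increase the total trip length, so $p+h\leq\psi$. Also, $W\leq sD$.

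First we bound $C$. Link the $s/3$ paths of $v$ into a Hamiltonian cycle, in a uniformly random cyclic order and with independent random directions. Each end is linked with equal probability to each of the $2s/3-2$ ends of the other paths. So the links have expected weight at most $\frac{W_v}{2(2s/3-2)}$. A Hamiltonian cycle is a cycle packing, and averaging over $v$ gives
\begin{equation}\label{eq:C}
C\leq p+\frac{3W}{4(s-3)}\leq p+\frac{3W}{4s}+O(1/n)D.
\end{equation}

Next we bound $R$. Let $b_{vx}=1$ if $x\in E_v$, and $b_{vx}=0$ otherwise. Define
\[
q_{xy}=\frac1s\sum_{v\in S}b_{vx}b_{vy},\qquad
a_{xy}=\frac1s\left(\frac45+\frac3{10}(b_{xy}+b_{yx})-\frac9{20}q_{xy}\right).
\]
The matrix $a$ is symmetric. Since $0\leq q_{xy}\leq1$, its entries lie between $\frac7{20s}$ and $\frac7{5s}$. Put $c_x=\sum_v b_{vx}$. Then $\sum_yb_{xy}=2s/3$ and $\sum_yq_{xy}=2c_x/3$, so
\[
\sum_ya_{xy}=\frac45+\frac3{10}\left(\frac23+\frac{c_x}s\right)-\frac9{20}\cdot\frac{2c_x}{3s}=1.
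\]
Thus $a$ is feasible for~\eqref{eq:R}. Summing over ordered pairs $(x,y)$, we have $\sum w(x,y)=sD$, $\sum b_{xy}w(x,y)=sh$ and $\sum q_{xy}w(x,y)=W$. Hence
\begin{equation}\label{eq:Rbound}
R\leq\frac45D+\frac35h-\frac{9W}{20s}.
\end{equation}
Add three times~\eqref{eq:C} to five times~\eqref{eq:Rbound}. The terms in $W$ cancel, and the lemma follows from $p+h\leq\psi$ and $D=O(\psi)$.
\end{proof}

\section{The Path Packing Construction}\label{sec:con}
We now turn a path packing into a schedule in which almost every trip follows one of the paths. Schedules with this property appear in~\cite{GHKW,ZXline,ZXbip}. We need one that allows paths of different sizes. We obtain it by choosing suitable venues in the classical circle method, which also underlies~\cite{YIMM,WN}. The rotation of the second half by two rounds is taken from Westphal and Noparlik~\cite{WN}.

\subsection{The Construction}
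Let $\PP$ be a reduced path packing. Choose a team of $Z$ and call it $\infty$. We partition the other $N=n-1$ teams into \emph{blocks}. Each path of $\PP$ is a block. The set $Z\setminus\{\infty\}$ has odd size at least $9$, so it can be split into pairs and one triple, or into pairs and three triples. The numbers of parts in these two splittings differ by one. We use the splitting that makes the total number $b$ of blocks odd. By Lemma~\ref{lem:reduced}, every block has between $2$ and $k$ teams.

Number these teams $0,\dots,N-1$ so that the blocks $B_0,\dots,B_{b-1}$ are consecutive intervals and each path is numbered from one end to the other. For $t=0,\dots,N-1$, the \emph{round} $F_t$ pairs distinct teams $i,j$ with $i+j\equiv t\pmod N$. It pairs $\infty$ with the unique team $i$ such that $2i\equiv t\pmod N$. Every two teams meet in exactly one round. The venues are as follows.
\begin{itemize}
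\item[(a)] If $i\in B_I$ and $j\in B_J$ with $I\neq J$, then $i$ visits $j$ exactly when $(J-I)\bmod b$ is odd. This rule is consistent because $b$ is odd.
\item[(b)] Within a block, the team with the larger number is the visitor.
\item[(c)] A team $i<n/2$ visits $\infty$ exactly when it is first in its block. A team $i\geq n/2$ visits $\infty$ exactly when it is not last in its block.
\end{itemize}
Since blocks have at least two teams, the first team of a block always visits $\infty$ and the last always hosts $\infty$. Let $\overline{F_t}$ be $F_t$ with all venues reversed. The schedule is
\[
F_0,\ F_1,\ \dots,\ F_{N-1},\qquad\overline{F_{N-2}},\ \overline{F_{N-1}},\ \overline{F_0},\ \dots,\ \overline{F_{N-3}}.
\]

\begin{theorem}\label{thm:feasible}
For every $k\geq3$, this schedule is feasible for TTP-$k$.
\end{theorem}
\begin{proof}
The schedule is a double round-robin. Adjacent days use rounds with different indices, so the no-repeat rule holds. Call a sequence of consecutive home games, or of consecutive away games, a \emph{run}. We first show that all runs have length at most $k$ in the \emph{cyclic} sequence $F_0,\dots,F_{N-1}$.

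\textbf{Case 1: a team $i\in B_I$.} Its opponents appear in the cyclic order $0,\dots,N-1$, with $\infty$ in place of $i$. By (a), it is away against all of $B_{I+1}$, at home against all of $B_{I+2}$, and so on, ending at home against $B_{I+b-1}$. Here block indices are taken modulo $b$. The games corresponding to $B_I$ come next. The first of them is against the first team of $B_I$, or against $\infty$ if $i$ is that team. In both cases $i$ is away. Likewise, $i$ is at home in the last of them. So $i$ switches between home and away at every block boundary, and its runs have length at most $k$.

\textbf{Case 2: the team $\infty$.} Its opponents are
\[
0,\ \tfrac n2,\ 1,\ \tfrac n2+1,\ \dots,\ n-2,\ \tfrac n2-1.
\]
Any four consecutive entries that do not wrap around consist of two teams $i,i+1<n/2$ and two teams $j,j+1\geq n/2$. One of $i,i+1$ is not first in its block, so it hosts $\infty$. One of $j,j+1$ is not last in its block, so it visits $\infty$. Any four consecutive entries that wrap around include team $0$, which visits $\infty$. They also include team $1$ or team $n-2$, both of which host $\infty$. So the runs of $\infty$ have length at most $3\leq k$.

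Up to reversing venues, each half of the schedule is this cyclic sequence cut at one place. It remains to check the four days $F_{N-2},F_{N-1},\overline{F_{N-2}},\overline{F_{N-1}}$ where the halves meet. A team's pattern on these days is $XXYY$ or $XYYX$, where $\{X,Y\}=\{\text{home},\text{away}\}$. So a run that meets both halves has length $2$.
\end{proof}

\subsection{Analyzing the Quality of the Construction}
\begin{theorem}\label{thm:schedule}
Given any path packing $\PP$, one can compute in polynomial time a feasible schedule for TTP-$k$ with total distance at most $sf(\PP)+O(1/n)\OPT$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduced}, we may assume that $\PP$ is reduced and use the schedule above. Sending a team home between two games cannot decrease its travel. So we may split the away games of each team into groups of consecutive games and charge each group as a separate trip.

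Charge each game that involves $Z$, or that lies within a block, as a trip of its own. By~\eqref{eq:G}, games of the first kind cost at most $4\sum_{x\in Z}\deg_G(x)\leq4|Z|\Delta_G/n$ in total. Those of the second kind cost at most $4(k-1)\Delta_G/n$.

The remaining games are the visits of a team $v\in S$ to a path $P\in\PP$ that does not contain $v$. By (a), these visits all lie in one half of the schedule. They occupy cyclically consecutive rounds, in the order of $P$. They therefore form a single trip of length $L_v(P)$, unless they wrap around from the last day of that half to its first day. In that case they form two trips of total length at most $L_v(P)+w(v,x)+w(v,x')$, where $x$ and $x'$ host $v$ on those two days. The extra terms sum to at most the weight of four rounds. Each round is a perfect matching, so it weighs at most $\Delta_G/n$ by~\eqref{eq:G}.

The total is thus at most $\sum_{v\in S}L_v(\PP)+O(1/n)\Delta_G$. The theorem follows from~\eqref{eq:G} and~\eqref{eq:f}.
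\end{proof}

By Theorem~\ref{thm:schedule} and~\eqref{eq:opt}, a polynomial-time algorithm that finds a path packing of cost at most $(\rho+o(1))\psi$ gives a $(\rho+\epsilon)$-approximation for TTP-$k$.

\section{The Approximation Ratio of TTP-$k$}\label{sec:ratio}
\subsection{TTP-3}
\subsubsection{Cutting a Cycle into Paths}
\begin{lemma}\label{lem:cut}
A cycle with $t\geq3$ vertices can be cut at random into paths with at most three vertices so that
\begin{itemize}
\item each vertex forms a $1$-path with probability $1/6$ and lies on a $2$-path with probability $1/3$;
\item each edge is kept with probability $1/2$.
\end{itemize}
The random choice is uniform over an explicit list of $6t$ outcomes.
\end{lemma}
\begin{proof}
Write $t$ as a sum of terms from $\{3,4,5\}$. Choose one of the six columns below uniformly at random, and replace each term by the path sizes in its row.
\[
\begin{array}{c|cccccc}
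3&(3)&(3)&(3)&(1,2)&(1,2)&(1,2)\\
4&(1,3)&(1,3)&(1,3)&(1,3)&(2,2)&(2,2)\\
5&(2,3)&(2,3)&(2,3)&(1,1,3)&(1,1,3)&(1,2,2)
\end{array}
\]
Lay out paths of these sizes consecutively around the cycle, starting at an independent uniformly random vertex.

In the row of the term $j$, each of the sizes $1,2,3$ occurs exactly $j$ times. So the expected number of paths of each size is $t/6$. In expectation, then, $t/6$ vertices lie on $1$-paths, $t/3$ vertices lie on $2$-paths, and $t/6+2t/6=t/2$ edges are kept. The probabilities follow by rotational symmetry.
\end{proof}

\subsubsection{Rejoining the Paths}
\begin{lemma}\label{lem:round}
For $k=3$, a deterministic polynomial-time algorithm finds a path packing $\PP$ with
\[
f(\PP)\leq\frac12C+\frac23D+\frac16R+O(n^{-1/3})D.
\]
\end{lemma}
\begin{proof}
Let $g=\lceil s^{1/3}\rceil\geq3$. We describe a randomized algorithm and derandomize it at the end.

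\textbf{Step 1: shortening the cycles.} Compute a minimum weight cycle packing. Cut each cycle with $t\geq2g$ vertices into $\lfloor t/g\rfloor$ arcs of between $g$ and $2g$ vertices, and close each arc into a cycle. By~\eqref{eq:r}, the closing edges weigh at most the sum of $r$ over the ends of the arcs. Averaged over the $t$ rotations of the cutting pattern, this sum is at most $2/g$ times the sum of $r$ over the cycle. Using the best rotation for each cycle, we get a cycle packing $\CC$ with $w(\CC)\leq C+2D/g$ in which every cycle has at most $2g$ vertices.

\textbf{Step 2: cutting.} Apply Lemma~\ref{lem:cut} independently to each cycle of $\CC$, and let $\PP_0$ be the resulting path packing. In~\eqref{eq:f}, the term $r(x)$ occurs once for each deleted edge at $x$. This is once in expectation, so
\begin{equation}\label{eq:P0}
\EE[f(\PP_0)]=\frac12w(\CC)+D\leq\frac12C+D+\frac Dg.
\end{equation}

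\textbf{Step 3: rejoining.} Attaching a $1$-path $(x)$ to a vertex $y$ of a $2$-path creates a $3$-path. It lowers the cost by the \emph{gain} $\gamma(x,y)=r(x)+r(y)-w(x,y)$. By~\eqref{eq:r},
\begin{equation}\label{eq:gain}
0\leq\gamma(x,y)\leq2\min\{r(x),r(y)\}\qquad\text{for all }x,y\in S.
\end{equation}
Form the bipartite multigraph whose nodes are the $1$-paths and the $2$-paths of $\PP_0$, with one edge for each possible attachment. Find a matching of maximum total gain, and perform its attachments to obtain $\PP$.

\textbf{Analysis.} We exhibit a fractional matching of large gain. Let $a$ be an optimal solution of~\eqref{eq:R}, so that $\sum_{x,y}a_{xy}\gamma(x,y)=2D-R$. Put $a'_{xy}=0$ if $x$ and $y$ lie on the same cycle of $\CC$, and $a'_{xy}=a_{xy}$ otherwise. This removes at most $4g/s$ from each row. By~\eqref{eq:gain},
\[
\sum_{x,y}a'_{xy}\gamma(x,y)\geq2D-R-\frac{8g}{s}D.
\]
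Let $X_x$ indicate that $x$ forms a $1$-path of $\PP_0$, and let $Y_y$ indicate that $y$ lies on a $2$-path of $\PP_0$. Define
\[
z_{xy}=3a'_{xy}X_xY_y,\qquad\lambda_x=\sum_y3a'_{xy}Y_y,\qquad\mu_y=\sum_x3a'_{xy}X_x.
\]
If $a'_{xy}>0$, then $X_x$ and $Y_y$ are independent. So $\EE[z_{xy}]=a'_{xy}/6$, and
\begin{equation}\label{eq:z}
\EE\Bigl[\sum_{x,y}z_{xy}\gamma(x,y)\Bigr]\geq\frac13D-\frac16R-\frac{4g}{3s}D.
\end{equation}

Row $x$ of $z$ sums to at most $\lambda_x$, and column $y$ sums to at most $\mu_y$. Moreover, $\EE[\lambda_x]\leq1$ and $\EE[\mu_y]\leq1/2$. Put $\tilde\lambda_x=\lambda_x-\EE[\lambda_x]$ and $\tilde\mu_y=\mu_y-\EE[\mu_y]$. Each of $\lambda_x$ and $\mu_y$ is a sum of independent terms, one for each cycle of $\CC$, and each term lies in $[0,12g/s]$. The variance of such a sum is at most $12g/s$ times its mean. Hence
\begin{equation}\label{eq:var}
\EE[\tilde\lambda_x^2]\leq\frac{12g}{s},\qquad\EE[\tilde\mu_y^2]\leq\frac{12g}{s}.
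\end{equation}

Decrease entries of $z$, keeping them nonnegative, until every row sum is at most $1$. Then decrease them further until every column sum is at most $1/2$. It suffices to remove $|\tilde\lambda_x|$ when treating row $x$, and $|\tilde\mu_x|$ when treating column $x$. By~\eqref{eq:gain}, each unit removed from row $x$ or column $x$ loses a gain of at most $2r(x)$. A $2$-path corresponds to two columns, so the result is a fractional matching in the multigraph of Step~3. By (F1) and the inequality $2|\xi|\leq1/g+g\xi^2$, every outcome of Step~2 satisfies $f(\PP)\leq\Phi$, where
\[
\Phi=f(\PP_0)-\sum_{x,y}z_{xy}\gamma(x,y)+\sum_xr(x)\left(\frac2g+g\tilde\lambda_x^2+g\tilde\mu_x^2\right)
\]
and $z$ denotes the matrix before it was decreased. By~\eqref{eq:P0}, \eqref{eq:z} and~\eqref{eq:var},
\[
\EE[\Phi]\leq\frac12C+\frac23D+\frac16R+\left(\frac3g+\frac{4g}{3s}+\frac{24g^2}{s}\right)D.
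\]
The last term is $O(n^{-1/3})D$.

\textbf{Derandomization.} The matrix $a$ can be computed by linear programming. After expanding the squares, $\Phi$ is a sum of polynomially many terms, each depending on the outcomes of at most two cycles. Each cycle has at most $12g$ outcomes. So the expectation of $\Phi$, conditioned on the outcomes of any set of cycles, is computable in polynomial time. We fix the outcomes one cycle at a time without increasing this conditional expectation. The resulting packing $\PP_0$ has $\Phi\leq\EE[\Phi]$, and we apply Step~3 to it.
\end{proof}

\subsubsection{Combining the Bounds}
\begin{theorem}\label{thm:3}
For every constant $\epsilon>0$, TTP-3 has a deterministic polynomial-time algorithm with approximation ratio $13/10+\epsilon$.
\end{theorem}
\begin{proof}
We have
\begin{align*}
\frac12C+\frac23D+\frac16R&=\frac25(C+2D)+\frac1{30}(3C+5R-4D)\\
&\leq\frac65\psi+\frac1{10}\psi+O(1/n)\psi,
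\end{align*}
by Lemmas~\ref{lem:cycle} and~\ref{lem:key}. Since $D=O(\psi)$, Lemma~\ref{lem:round} gives a path packing of cost at most $(13/10+O(n^{-1/3}))\psi$. Apply Theorem~\ref{thm:schedule} and~\eqref{eq:opt}.
\end{proof}

\subsection{TTP-4}
For $k=4$, we pair up the edges of $M_1$ by a second matching. Matching-based algorithms for this case appear in~\cite{ZXvrp,ZX4}. Our analysis of the second matching mixes $M_2$ with the uniform vector on the edges outside $M_1$.

\begin{lemma}\label{lem:four}
For $k=4$, a deterministic polynomial-time algorithm finds a path packing $\PP$ with
\[
f(\PP)\leq w(M_1)+\frac13w(M_2)+\frac7{12}D+O(1/n)D.
\]
\end{lemma}
\begin{proof}
Let $\bar x$ denote the partner of $x$ in $M_1$. Contract the edges of $M_1$. This gives a multigraph on $m=s/2$ nodes, where $m$ is even, with four edges between any two nodes. Give each edge $xy\notin M_1$ the cost $c(xy)=r(\bar x)+w(x,y)+r(\bar y)$, and compute a perfect matching $K$ of minimum cost. The paths $(\bar x,x,y,\bar y)$ with $xy\in K$ form a path packing $\PP$, and $f(\PP)=w(M_1)+c(K)$.

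To bound $c(K)$, put $\alpha=\frac{m-1}{3(m-3)}$, which lies in $[1/3,1]$. Let $z$ assign $\frac{\alpha}{4(m-1)}$ to every edge outside $M_1$, and an additional $\frac{1-\alpha}2\leq\frac13$ to every edge of $M_2$. Then $z$ sums to $1/2$ at each vertex of $S$, and hence to $1$ at each node. So sets of $1$ or $m-1$ nodes have cut value $1$. A set of $j$ nodes with $3\leq j\leq m-3$ has cut value at least $\alpha j(m-j)/(m-1)\geq1$. Thus (F2) applies. Since the edges of $H$ have total weight $mD$,
\[
c(K)\leq\sum_ez_ec(e)\leq\frac12D+\frac13w(M_2)+\frac{mD}{12(m-3)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:4}
For every constant $\epsilon>0$, TTP-4 has a deterministic polynomial-time algorithm with approximation ratio $59/40+\epsilon$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:join} with $T=S$ gives $w(M_1)\leq(2/5+O(1/n))\psi$. With Lemma~\ref{lem:two}, we get
\begin{align*}
w(M_1)+\frac13w(M_2)+\frac7{12}D&=\frac23w(M_1)+\frac1{24}\beta+\frac7{24}(\beta+2D)\\
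&\leq\left(\frac4{15}+\frac1{24}+\frac76+O(1/n)\right)\psi=\left(\frac{59}{40}+O(1/n)\right)\psi.
\end{align*}
Apply Lemma~\ref{lem:four}, Theorem~\ref{thm:schedule} and~\eqref{eq:opt}.
\end{proof}

\subsection{TTP-$k$ with $k\geq5$}
For larger $k$, we start from the Christofides--Serdyukov tour, as in~\cite{YIMM,ZXX}. The improvement comes from the lower bounds.

\begin{theorem}\label{thm:k}
For all constants $k\geq5$ and $\epsilon>0$, TTP-$k$ has a deterministic polynomial-time algorithm with approximation ratio
\[
\frac52-\frac{\sigma_k}{k}-\frac1{k+1}+\epsilon,
\]
where $\sigma_k\geq\sqrt{2k-2}$ is defined in~\eqref{eq:sigma}.
\end{theorem}
\begin{proof}
Take a minimum spanning tree of $H$, add a minimum weight perfect matching on its odd-degree vertices, and shortcut an Euler tour to a Hamiltonian cycle $Q$. By Lemma~\ref{lem:join},
\[
w(Q)\leq\MST(H)+\left(\frac{k}{2k+2}+O(1/n)\right)\psi.
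\]
There are $k$ ways to cut $Q$ into $k$-paths, and each edge is deleted in exactly one of them. The cheapest of these packings costs at most
\begin{align*}
\frac{k-1}{k}w(Q)+\frac2kD&\leq\frac{(k-1)\MST(H)+2D}{k}+\left(\frac{k-1}{2k+2}+O(1/n)\right)\psi\\
&\leq\left(2-\frac{\sigma_k}{k}+\frac12-\frac1{k+1}+O(1/n)\right)\psi,
\end{align*}
where the second inequality uses Lemma~\ref{lem:tree}. Apply Theorem~\ref{thm:schedule} and~\eqref{eq:opt}.
\end{proof}

Apart from $\epsilon$, the ratio of~\cite{ZXX} equals $\frac52+\frac3{2k}-\frac6{k+1}$. Ours is smaller whenever $\sigma_k>\frac72-\frac5{k+1}$. The bound $\sigma_k\geq\sqrt{2k-2}$ gives this for $k=5,6,7$ by direct evaluation, and for $k\geq8$ because $\sqrt{14}>7/2$.

\section{Conclusion}\label{sec:end}
We obtained the ratio $13/10+\epsilon$ for TTP-3, the ratio $59/40+\epsilon$ for TTP-4, and an improved ratio for every constant $k\geq5$. All three guarantees hold against the independent lower bound, and in all three schedules the teams share a single path packing. By Theorem~\ref{thm:schedule}, any algorithm with a better bound on $f(\PP)/\psi$ improves the ratio further. It remains open how much can be gained by letting different teams follow different packings, and whether the ratio $2$ can be achieved for every constant $k$.

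\end{document}
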